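# When is the spontaneous vortex phase the ground state?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bulk ground state of a ferromagnetic superconductor is found exactly in the extreme type II limit, with no assumption about the shape of the magnetic texture or of the vortex lines. For a field along an easy direction, the Meissner phase passes directly into the uniform vortex phase at an explicit field $H^*$. For a saturated easy-plane moment, $H^*=H_{c1}-4\pi M\xi_M/\lambda$ and the transition is of first order. For a field normal to the easy plane, a phase of helical vortices intervenes, and its pitch is obtained in closed form.

---

It has long been known [1–5] that a superconductor containing ferromagnetically coupled moments can order in several ways. The usual starting point is the free energy [1]

$$
F=\int d^3r\Big[\frac a2|\psi|^2+\frac b4|\psi|^4+\frac{\hbar^2}{2m^*}\Big|\Big(\nabla-\frac{2ie}{\hbar c}\mathbf A\Big)\psi\Big|^2+\frac{B^2}{8\pi}+\frac\alpha2M^2+\frac\beta4M^4+\frac{\gamma^2}2|\nabla\mathbf M|^2-\mathbf B\cdot\mathbf M\Big].\tag{1}
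$$

The magnet can evade screening by forming a spiral [1,2] or stripe domains [5]. It can also stay uniform and be threaded by vortices of its own making [2–4]. Ng and Varma [6] proposed this spontaneous vortex phase for ErNi$_2$B$_2$C. For a moment confined to a plane, they argued that the spiral crosses over smoothly to the vortex phase in a field of several $H_{c1}$.

Since then the $H$–$T$ diagram of (1) has been studied further [7], and both Meissner domains and spontaneous vortices have been imaged in EuFe$_2$(As,P)$_2$ [8]. Devizorova, Mironov and Buzdin [9] located a first-order transition between them in zero field, and stripes containing vortices were treated in Ref. [10]. To our knowledge, all such calculations compare selected states, so they bound the free energy only from above. Stripes were recently proved optimal for a Yukawa interaction [11], which settles the sharp-wall easy-axis problem when vortices are forbidden. In this paper we obtain lower bounds that hold for every three-dimensional arrangement of moments *and* vortices, and we exhibit the states that attain them. This gives necessary and sufficient conditions for the spontaneous vortex phase, and a phase in which the spiral and the vortices coexist.

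We first specify the limit. Let $\lambda$ be the bare penetration depth, $\kappa$ the Ginzburg–Landau parameter and $H_{c1}=\Phi_0\ln\kappa/4\pi\lambda^2$. Lengths are measured in units of $\lambda$, fields in $H_{c1}$, and energy densities in $H_{c1}^2/4\pi$. We put $\mathbf m=4\pi\mathbf M/H_{c1}$ and $\ell=\xi_M/\lambda$, where $\xi_M=\gamma/\sqrt{4\pi}$. When $\kappa\to\infty$ with the reduced parameters fixed, the Gibbs energy density becomes

$$
G=\Big\langle \tfrac12|\mathbf j|^2+|\boldsymbol\omega|+\tfrac12|\mathbf B|^2-\mathbf B\cdot(\mathbf m+\mathbf H)\Big\rangle+E_m,\qquad \boldsymbol\omega=\mathbf B+\nabla\times\mathbf j .\tag{2}
$$

Here $\mathbf j$ is the superflow, $\boldsymbol\omega$ is the vector density of vortex lines, and $\nabla\cdot\mathbf B=0$. The term $E_m$ is the purely magnetic energy, and the brackets denote a spatial average.

The reduction to (2) rests on a theorem of Baldo, Jerrard, Orlandi and Soner [12]. For a bounded Lipschitz sample in a field proportional to $\ln\kappa$, the three-dimensional Ginzburg–Landau energy divided by $(\ln\kappa)^2$ $\Gamma$-converges to the $\mathbf m$-independent part of (2), together with the exterior field energy. States of bounded energy are compact, so minima converge to minima. The magnetic terms do not affect this. They contain no $\kappa$, and $E_m$ makes $\mathbf m$ compact in $L^2$, so the coupling $\mathbf B\cdot\mathbf m$ passes to the limit.

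For the bulk we use periodic boundary conditions and minimize over all fields, all cells and the mean of $\mathbf B$. Everything derived below is an exact statement about (2). The upper critical field is infinite in these units.

If $\mathbf m$ is assumed uniform, with magnitude $m_0$ and parallel to $\mathbf H$, vortices enter when $H+m_0>1$. In zero field this is the familiar criterion $4\pi M>H_{c1}$ [6,13]. To remove the assumption, take any periodic vector field $\mathbf X$ and use

$$
\langle\mathbf X\cdot\boldsymbol\omega\rangle=\langle\mathbf X\cdot\mathbf B+\mathbf j\cdot\nabla\times\mathbf X\rangle,\qquad \langle|\nabla\times\mathbf X|^2\rangle=\langle|\nabla\mathbf X|^2-(\nabla\cdot\mathbf X)^2\rangle .
$$

Completing the squares in $\mathbf j$ and $\mathbf B$ gives the identity

$$
G=E_m-\tfrac12\big\langle|\mathbf m+\mathbf H-\mathbf X|^2+|\nabla\mathbf X|^2\big\rangle+R,\tag{3}
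$$

$$
R=\Big\langle\tfrac12|\mathbf j+\nabla\times\mathbf X|^2+\tfrac12|\mathbf B-\mathbf m-\mathbf H+\mathbf X|^2+\tfrac12(\nabla\cdot\mathbf X)^2+|\boldsymbol\omega|-\mathbf X\cdot\boldsymbol\omega\Big\rangle .\tag{4}
$$

In particular $R\ge(1-\max|\mathbf X|)\langle|\boldsymbol\omega|\rangle$. If $\boldsymbol\omega$ has a singular part, this follows by smoothing $\mathbf X$, which does not raise its maximum. Every $\mathbf X$ with $|\mathbf X|\le1$ therefore gives a lower bound. Such dual fields are known for nonmagnetic superconductors [14]. Our task is to build $\mathbf X$ from the unknown $\mathbf m$ so that the bound is sharp.

We consider first the setting of Ref. [6], an easy-plane magnet in an in-plane field, with

$$
E_m=\big\langle V(|\mathbf m|)+\tfrac12Km_z^2+\tfrac12\ell^2|\nabla\mathbf m|^2\big\rangle,\qquad V(\rho)=\tfrac12\tilde\alpha\rho^2+\tfrac14\tilde\beta\rho^4 .\tag{5}
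$$

Here $\tilde\alpha=\alpha/4\pi$ and $\tilde\beta=\beta H_{c1}^2/(4\pi)^3>0$. We allow any $0\le K\le\infty$, which includes the isotropic magnet, and take $0<\ell<1$. We also allow a saturated moment, for which $V=0$ at $\rho=m_0$ and $V=\infty$ elsewhere.

Two families of states are known. The vortex-free spiral [1] is

$$
\mathbf m=\rho(\cos Qz,\pm\sin Qz,0),\quad \mathbf B=(1-\ell)\mathbf m,\quad \mathbf j=-\ell\,\nabla\times\mathbf m,\quad Q^2=\frac{1-\ell}{\ell}.\tag{6}
$$

Its energy is $V(\rho)-\frac12(1-\ell)^2\rho^2$. We call the minimum of this expression $G_S$ and the optimal amplitude $\rho_S$. The amplitude vanishes above the temperature $T_s$ at which $\tilde\alpha=(1-\ell)^2$. The bare Curie point $T_m$ is at $\tilde\alpha=1$.

The uniform vortex state has $\mathbf m\parallel\mathbf H$, $\mathbf j=0$ and $B=\omega=\rho+H-1\ge0$. Its energy is $V(\rho)-\frac12(\rho+H-1)^2$, with minimum $G_U$.

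*We find that $\min G=\min(G_S,G_U)$ at every field and temperature. The only ground state is the spiral (the paramagnetic Meissner state if $\rho_S=0$) for $H<H^*$, and the uniform vortex state for $H>H^*$, where*

$$
H^*=\min_{\rho\ge0}\Big\{1-\rho+\sqrt{2[V(\rho)-G_S]}\Big\}.\tag{7}
$$

Uniqueness is meant up to symmetries. To prove the statement, choose

$$
\mathbf X=\frac{\mathbf Y}{\max(1,|\mathbf Y|)},\qquad \mathbf Y=\mathbf H+\ell\,\mathbf m .\tag{8}
$$

This is the projection of $\mathbf Y$ on the unit ball. Hence $|\nabla\mathbf X|\le\ell|\nabla\mathbf m|$, and the inequality is strict where $|\mathbf Y|>1$ and $\nabla\mathbf m\ne0$. The exchange stiffness in (5) thus pays for the gradient term in (3).

Next write $\mathbf m+\mathbf H-\mathbf X=(1-\ell)\mathbf m+(\mathbf Y-\mathbf X)$. With $\rho=|\mathbf m|$, the triangle inequality gives

$$
|\mathbf m+\mathbf H-\mathbf X|\le(1-\ell)\rho+\max(0,H+\ell\rho-1)=\max\{(1-\ell)\rho,\ \rho+H-1\}.
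$$

Therefore

$$
G\ge\langle g(|\mathbf m|)\rangle+R,\qquad g(\rho)=V(\rho)-\tfrac12\big[\max\{(1-\ell)\rho,\ \rho+H-1\}\big]^2.\tag{9}
$$

The minimum of $g$ is $\min(G_S,G_U)$, which one of the two known states attains. A uniform state lies below $G_S$ exactly when $\rho+H-1>\sqrt{2[V(\rho)-G_S]}$, and this gives (7).

A ground state must saturate each inequality. For $H>H^*$, the minima of $g$ have $H+\ell\rho>1$. Saturation of the triangle inequality gives $|\mathbf Y|=H+\ell\rho>1$, so $\nabla\mathbf m=0$, and $\mathbf m\parallel\mathbf H$ if $H>0$. The condition $R=0$ then fixes $\mathbf j$ and $\mathbf B$.

For $H<H^*$, the only minimum of $g$ is $\rho_S$, and $H+\ell\rho_S<1$. Then $\mathbf X=\mathbf Y$ and $\max|\mathbf X|<1$, so $R=0$ requires $\boldsymbol\omega=0$. The remaining terms of (4) give the $\mathbf B$ and $\mathbf j$ of (6), together with

$$
|\mathbf m|=\text{const},\qquad\nabla\cdot\mathbf m=0,\qquad-\nabla^2\mathbf m=Q^2\mathbf m .\tag{10}
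$$

Every nonzero periodic solution of (10) with $Q>0$ is a single spiral. Its wave vectors form a finite symmetric set on the sphere $|\mathbf k|=Q$, and each is a vertex of their convex hull. The coefficient of $e^{2i\mathbf k\cdot\mathbf r}$ in $|\mathbf m|^2$ is then $\mathbf m_{\mathbf k}\cdot\mathbf m_{\mathbf k}$, which must vanish. So each mode is circularly polarized in the plane normal to $\mathbf k$.

If the hull is not a segment, it has an edge with ends $\mathbf k$ and $\mathbf k'\neq\pm\mathbf k$. No other pair of wave vectors sums to $\mathbf k+\mathbf k'$, so $\mathbf m_{\mathbf k}\cdot\mathbf m_{\mathbf k'}=0$. Two orthogonal null vectors in $\mathbb C^3$ are proportional. The two polarization planes would therefore coincide, contradicting $\mathbf k'\ne\pm\mathbf k$. For $K>0$ we also need $m_z=0$, so the spiral axis is $z$. This completes the proof.

The equilibrium magnetization curve follows from (7) and has these features.

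(i) Above $T_m$ one has $H^*=1$, and flux enters continuously. This confirms the conclusion of Ref. [6] that the lower critical field is hardly affected by the moments.

(ii) For $T_s<T<T_m$ one has $G_S=0$. With $y=(\tilde\alpha+\tilde\beta\rho^2/2)^{1/2}$, the minimum in (7) lies at $2y^2-y=\tilde\alpha$, and

$$
H^*=1-\sqrt{2y/\tilde\beta}\,(1-y)^{3/2},\qquad y=\tfrac14\big(1+\sqrt{1+8\tilde\alpha}\big).\tag{11}
$$

(iii) Let $\rho_U$ be the minimizer in (7). Since $V-G_S\ge\frac12(1-\ell)^2\rho^2$, with equality at $\rho_S$,

$$
1-\ell\rho_U\le H^*\le1-\ell\rho_S .
$$

Below $T_m$ one has $H^*<1$ and hence $\rho_U>0$. The mean induction then jumps at $H^*$ from zero to at least $(1-\ell)\rho_U$. The transition is thus of first order at all $T<T_m$, and the spiral is undistorted until it disappears. There is no crossover in this limit. Discontinuous flux entry near $T_m$ was found earlier for a lattice of straight vortices [15].

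(iv) For a saturated moment, in ordinary units,

$$
H^*=H_{c1}-4\pi M\,\xi_M/\lambda .\tag{12}
$$

The zero-field ground state is the spontaneous vortex phase, and no other, if and only if $H^*<0$. For a saturated moment this reads $4\pi M>H_{c1}\lambda/\xi_M$, which is stricter than the familiar criterion by the factor $\lambda/\xi_M$.

We next turn the field along the hard axis $z$, keeping a saturated moment that lies strictly in the plane. For $\ell m_0<1$ define

$$
H_1=\sqrt{1-\ell^2m_0^2},\qquad H_2=H_1/\ell .\tag{13}
$$

*The only ground state is the Meissner spiral for $H<H_1$, and a uniform tilted vortex state for $H>H_2$. Between these fields it is a spiral threaded by helical vortices, with*

$$
\mathbf B=(1-\ell)\mathbf m+(H-H_1)\hat{\mathbf z},\qquad \boldsymbol\omega=\Big(\frac H{H_1}-1\Big)(\ell\,\mathbf m+H_1\hat{\mathbf z}),\qquad Q^2=\frac1\ell\Big(1-\frac H{H_2}\Big).\tag{14}
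$$

For the proof take $\mathbf X=\theta\mathbf m+\eta\hat{\mathbf z}$, with constants obeying $0\le\theta\le\ell$ and $\theta^2m_0^2+\eta^2\le1$. Equation (3) becomes

$$
G=-\tfrac12\big[(1-\theta)^2m_0^2+(H-\eta)^2\big]+\tfrac12(\ell^2-\theta^2)\langle|\nabla\mathbf m|^2\rangle+R .\tag{15}
$$

The last two terms are nonnegative, so it suffices to find the states for which both vanish.

For $H<H_1$ choose $\theta=\ell$ and $\eta=H$. Then $|\mathbf X|<1$, and $R=0$ leads to (10) and (6) as before.

For $H_1<H<H_2$ choose $\theta=\ell$ and $\eta=H_1$, so that $|\mathbf X|=1$. Now $R=0$ means that $\nabla\cdot\mathbf m=0$, that $\mathbf j=-\ell\nabla\times\mathbf m$, that $\mathbf B$ is given by (14), and that

$$
\boldsymbol\omega=(1-\ell)\mathbf m+\ell\nabla^2\mathbf m+(H-H_1)\hat{\mathbf z}=\mu\mathbf X,\qquad\mu\ge0 .
$$

The $z$ component gives $\mu=H/H_1-1$. The in-plane components then give (10) with the $Q$ of (14), and the solutions are exactly the spirals.

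For $H>H_2$ choose $\theta=(m_0^2+H^2)^{-1/2}<\ell$ and $\eta=\theta H$. The gradient term forces $\mathbf m$ to be uniform, and $R=0$ gives $\mathbf B=\boldsymbol\omega=(1-\theta)(\mathbf m+\mathbf H)$. If $\ell m_0>1$, this last case covers all fields.

In the intermediate phase the vortex lines wind around $z$ at the field-independent angle $\arcsin(\ell m_0)$. The mean of $B_z$ is continuous at both transitions, and the pitch diverges as $(H_2-H)^{-1/2}$. Here the spiral does unwind gradually, but it survives up to $H_1\lambda/\xi_M$.

The moments in ErNi$_2$B$_2$C lie along the tetragonal axes [6], so we now consider strong easy-axis anisotropy. Let $\mathbf m$ take the values $\pm m_0\hat{\mathbf x}$, or the four values $\pm m_0\hat{\mathbf x}$, $\pm m_0\hat{\mathbf y}$, and let $\mathbf H\parallel\hat{\mathbf x}$. Then $E_m$ is the wall energy per unit volume, $W$. A $180^\circ$ wall has tension $\sigma$. A $90^\circ$ wall has tension at least $\sigma/2$, since otherwise $180^\circ$ walls would split.

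Define the increasing functions

$$
h(L)=m_0(1-\operatorname{sech}L),\qquad\sigma_L=m_0^2(\tanh L-L\operatorname{sech}^2L).\tag{16}
$$

Let $L_0$ solve $\sigma_{L_0}=\sigma$, with $L_0=\infty$ if $\sigma\ge m_0^2$.

*The transition field is*

$$
H^*(\sigma)=1-m_0(1-\operatorname{sech}L_0).\tag{17}
$$

*Below it every ground state is free of vortices, and stripes of width $2L_0$ (a single domain if $L_0=\infty$) attain the minimum. Above it the only ground state is the uniform vortex state.*

The optimality of stripes among vortex-free states is the result of Refs. [11], and we claim no novelty for it. We give the argument in full because we need a pointwise bound on $\mathbf X$ to exclude vortices.

Introduce a positive kernel of finite range and its Fourier transform,

$$
N_L(\mathbf s)=\frac{\cosh(L-s)}{4\pi s}\ \ (s<L),\qquad \hat N_L(k)=\frac{\cosh L-\cos kL}{1+k^2},
$$

with $N_L=0$ for $s>L$. Put $c=\operatorname{sech}L$ and choose $\mathbf X=\mathbf H+c\,N_L*\mathbf m$. Positivity of the kernel gives $|\mathbf X|\le H+h(L)$. With $p=c\hat N_L$,

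$$
(1-p)^2+k^2p^2=1-\frac{1-c^2\cos^2kL}{1+k^2}=c^2+\frac{c^2}2\big[\hat N_{2L}(0)-\hat N_{2L}(k)\big].
$$

Parseval's identity then yields

$$
\big\langle|\mathbf m+\mathbf H-\mathbf X|^2+|\nabla\mathbf X|^2\big\rangle=c^2\langle|\mathbf m|^2\rangle+\frac{c^2}4\int d^3s\,N_{2L}(\mathbf s)D(\mathbf s),\tag{18}
$$

where $D(\mathbf s)=\langle|\mathbf m(\mathbf r+\mathbf s)-\mathbf m(\mathbf r)|^2\rangle$.

The squared change of $\mathbf m$ along a segment is at most $4m_0^2/\sigma$ times the summed tension of the walls that the segment crosses. A wall element $dS$ with normal $\mathbf n$ is crossed by the segments that start in a volume $|\mathbf s\cdot\mathbf n|\,dS$. The angular mean of $|\mathbf s\cdot\mathbf n|$ is $s/2$. The angular mean of $D$ therefore obeys

$$
\bar D(s)\le2m_0^2\,s\,W/\sigma .\tag{19}
$$

Since $\int d^3s\,sN_{2L}=2(\sinh2L-2L)$, Eq. (3) gives, for every $L>0$,

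$$
G\ge-\tfrac12m_0^2\operatorname{sech}^2L+\Big(1-\frac{\sigma_L}\sigma\Big)W+[1-H-h(L)]\,\langle|\boldsymbol\omega|\rangle .\tag{20}
$$

For $H<H^*$ take $L=L_0$. The middle term vanishes and the last one is $(H^*-H)\langle|\boldsymbol\omega|\rangle$, so any vortices cost energy.

Stripes of $\pm m_0\hat{\mathbf x}$ of width $2L$, with walls normal to $z$, attain this bound. Their harmonics satisfy $\cos kL=0$, so $(1-\nabla^2)(\mathbf X-\mathbf H)=\mathbf m$. The choice $\mathbf j=-\nabla\times\mathbf X$, $\mathbf B=\mathbf m+\mathbf H-\mathbf X$ then has $\boldsymbol\omega=0$ and $R=0$. No segment shorter than $2L$ crosses two walls, so (19) is an equality for $s<2L$. If $L_0=\infty$, let $L\to\infty$ in (20). A single domain with $\mathbf B=\mathbf j=0$ attains the result.

For $H^*<H<1$ choose $L<L_0$ such that $h(L)=1-H$. The first term of (20) is then $-\frac12(m_0+H-1)^2$, the energy of the uniform vortex state. The coefficient of $W$ is positive, so a ground state has no walls. A uniform moment has least energy $-\frac12[\max(0,|\mathbf m+\mathbf H|-1)]^2$, which selects $\mathbf m\parallel\mathbf H$ when $H>0$. For $H\ge1$ the choice $\mathbf X=\hat{\mathbf x}$ gives the same conclusion, and (17) is proved.

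At $H=0$, Eq. (17) coincides with the thick-sample threshold at which one vortex in the middle of a stripe lowers the energy [10]. We see that no other pattern pre-empts this threshold, and that the stripes disappear altogether once it is passed.

Walls of finite thickness can be controlled as well. Let $|\mathbf m|=m_0$ and $E_m=\frac12\langle\ell^2|\nabla\mathbf m|^2+K|\mathbf m_\perp|^2\rangle$, where $\mathbf m_\perp$ is normal to $\hat{\mathbf x}$ and $K>1$. Put $\sigma_\pm=2\ell m_0^2\sqrt{K\pm1}$.

*The uniform vortex state is the only ground state for $H>H^*(\sigma_-)$, and it is not a ground state for $H<H^*(\sigma_+)$.*

For the first statement, build $\mathbf X$ from $m_x\hat{\mathbf x}$ alone. In (3) the transverse moment then only replaces $K$ by $K-1$. Since $m_0|\nabla m_x|\le|\mathbf m_\perp||\nabla\mathbf m|$, the remaining magnetic energy is at least $W=\ell m_0\sqrt{K-1}\,\langle|\nabla m_x|\rangle$. A change $\Delta m_x$ obeys $(\Delta m_x)^2\le2m_0|\Delta m_x|$, so (19) holds for $m_x$ with $\sigma=\sigma_-$. Together with $m_x^2\le m_0^2$ this gives (20), and the argument proceeds as before.

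For the second statement, note that any in-plane $\mathbf m(z)$ has a vortex-free state of energy

$$
E_m-\tfrac12m_0^2+\tfrac12\langle\mathbf m\cdot(1-\partial_z^2)^{-1}\mathbf m\rangle .
$$

Take $\mathbf m=m_0(\tanh(z/\delta),\operatorname{sech}(z/\delta),0)$ for $|z|\le L$, with $\delta=\ell/\sqrt{K+1}$, and continue it by even reflection. The $m_y$ part of the last term is at most $\frac12\langle m_y^2\rangle$. Together with $E_m$ it costs at most $\sigma_+$ per wall. The $m_x$ part is no larger than for sharp walls, because the Green function that vanishes on the walls is positive. This state therefore lies no higher than sharp stripes of tension $\sigma_+$, which proves the statement. The two bounds merge as $K\to\infty$ at fixed wall tension.

We close with some remarks on experiment. For a saturated moment and a field along an easy direction, the vortex phase has $B=H+4\pi M-H_{c1}$. This extrapolates to a positive value at $H=0$ whenever $4\pi M>H_{c1}$, even if the zero-field ground state has no vortices. A positive intercept is therefore not by itself evidence for a zero-field spontaneous vortex phase.

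With the estimate $4\pi M\approx H_{c1}\approx500$ G for ErNi$_2$B$_2$C [6], Eqs. (12) and (17) give $H^*\approx(1-\xi_M/\lambda)H_{c1}$ and $H^*\approx H_{c1}\operatorname{sech}L_0$ respectively. Both support the suggestion of Ref. [6] that a weak field stabilizes the vortex phase. They place the transition below $H_{c1}$, however, and make it abrupt whenever the Meissner phase is modulated. In an easy-plane compound, the linear dependence of $Q^2$ on a hard-axis field in (14) could be tested by neutron diffraction.

These results apply to (1) only at leading order in $\ln\kappa$, and we have not bounded the corrections. For a compound of moderate $\kappa$, such as ErNi$_2$B$_2$C, the numbers are only indicative. The symmetry of the vortex lattice is not determined at this order. Pinning, sample shape and exchange coupling to the conduction electrons lie outside the model.
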